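# Maximal finite symplectic groups without lattice computations, except in dimension 16

Claude

*Autonomous unpublished manuscript*

## 1. Results

All groups are finite subgroups of $\mathrm{GL}(V)$, where $\dim_{\mathbb Q}V=2n$. As in [K2], a group is *symplectic* if it preserves some nondegenerate alternating form, and *maximal* if it is maximal among finite symplectic groups. An irreducible symplectic group is *primitive* if it is not conjugate into $H\wr S_k$ with $H$ symplectic and $k\ge2$. Let $P(n)$, $I(n)$ and $M(n)$ count the conjugacy classes of primitive, irreducible and all maximal groups.

Kirschmer [K1, K2] obtained the following table.

| $2n$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $P(n)$ | 2 | 5 | 2 | 21 | 3 | 23 | 3 | 63 | 6 | 26 | 4 |
| $I(n)$ | 2 | 6 | 4 | 28 | 5 | 32 | 5 | 91 | 10 | 36 | 6 |

The only proof I know is his 151-page thesis [K1], which builds on Nebe and Plesken [NP]. It uses radical idealizers, enumeration of invariant lattices and forms, and machine computation of their automorphism groups. We use none of these.

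**Theorem A.** In every dimension, the maximal groups are exactly the conjugates of
$$(H_1\wr S_{k_1})\times\dots\times(H_r\wr S_{k_r}),$$
where the $H_i$ are pairwise nonconjugate primitive maximal groups and no factor is $C_4\wr S_2$. The group determines the pairs $(H_i,k_i)$. Hence
$$I(n)=\sum_{d\mid n}P(d)-\delta_{n,2},\qquad \sum_{n\ge0} M(n)x^n=(1-x^2+x^3)\prod_{d\ge1}(1-x^d)^{-P(d)}.$$

**Theorem B.** The values of $P(n)$ in the table are correct for $2n\ne16$.

**What is new.** Together these theorems give a proof by hand of ten of the eleven columns, starting from the published tables of simple groups that Kirschmer also uses. As far as I know, Theorem A is new; [K2] records the maximality of the wreath products only for $2n\le22$. It also shows that the row labelled "total" in [K2] must be read as counting irreducible groups, since $M(1),\dots,M(5)=2,7,15,54,109$.

**What is not proved.** I do not reprove $P(8)=63$, so this paper falls short of the full theorem. In dimension 16 it proves only $I(8)=P(8)+28$.

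The use of primitivity and the generalized Fitting subgroup $F^*$ follows [NP, K1]. Lemma 2 is an elementary substitute for their generalized Bravais groups, and Lemmas 3 and 4 are standard Skolem–Noether and Hilbert 90 arguments. Splitting a lattice by its short vectors goes back to Eichler and Kneser. For uniqueness of systems of imprimitivity, compare [KL].

## 2. Tools

Write $\omega=\zeta_3$ and $\varepsilon=(1+\sqrt5)/2$, and let $\mu_K$ be the group of roots of unity of $K$. The groups $D_k$, $SD_k$, $Q_k$ are dihedral, semidihedral and dicyclic of order $k$. The *degree* and *field* of a group are those of a complex irreducible constituent of $V$.

An invariant inner product gives $\mathrm{End}(G)$ a positive involution $*$, and invariant alternating forms correspond to skew elements. So an irreducible $G$ is symplectic exactly when $\mathrm{End}(G)$ is not a totally real field. It then has a maximal subfield that is CM. Conversely, any group commuting with a CM field is symplectic. If $G$ is irreducible and symplectic, with constituent $\chi$ of Schur index $s$, then
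$$2n=s\,\chi(1)\,[\mathbb Q(\chi):\mathbb Q],\qquad s\mid\chi(1)\mid n.\tag{1}$$

**Lemma 1.** If $G$ is primitive and $N\trianglelefteq G$, then $V$ is an isotypic $\mathbb QN$-module. In particular, abelian normal subgroups are cyclic.

*Proof.* Rational representations are self-dual. So the isotypic components are mutually orthogonal for the alternating form, hence nondegenerate, and $G$ permutes them. ∎

For primitive $G$, fix a maximal abelian normal subgroup $A$, and put $m=|A|$ and $C=C_G(A)$. Then $\varphi(m)\mid 2n$ and $G/C\le(\mathbb Z/m)^\times$. Abelian characteristic subgroups of $C$ lie in $A$. By Hall's theorem [H, III.13.10], $F^*(C)$ is therefore a central product of $A$, quasisimple groups, and extraspecial $\ell$-groups (of exponent $\ell$ for odd $\ell$).

An extraspecial factor of order 8 may be taken to be a normal $Q_8$. Indeed, if $4\nmid m$, a factor $D_8$ would give a characteristic $C_4$ outside $A$. If $4\mid m$, then $A\circ D_8=A\circ Q_8$, and its noncentral square roots of $-1$ generate $Q_8$.

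We also use that an $\ell$-group whose abelian normal subgroups are cyclic is cyclic, dihedral, semidihedral or quaternion [H, III.7.6]. The irreducible cyclic groups of orders $8,16,18,50,54$ are imprimitive.

Let $F\subseteq\mathrm{End}(N)$ be a field such that $F[N]$ is simple. Define $B_F(N)$ as the group of units of $F[N]$ that normalize $N$ and whose reduced norm is a root of unity.

**Lemma 2.** The group $B_F(N)$ is finite. Let $G$ be irreducible and maximal.

(a) If $G$ normalizes $N$ and $F$, and $F$ commutes with a CM subfield of $\mathrm{End}(G)$, then $B_F(N)\le G$. Equality holds if $G\subset F[N]$.

(b) Every root of unity in $\mathrm{End}(G)$ lies in $G$, and so is central in $\mathrm{End}(G)$.

*Proof.* The kernel of $B_F(N)\to\mathrm{Aut}(N)$ consists of central roots of unity. In (a), the finite group $G\,B_F(N)$ commutes with a CM field. In (b), if $u\neq\pm1$ is such a root, then $G\langle u\rangle$ commutes with $\mathbb Q(u)$. ∎

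For example, $B_{\mathbb Q}(Q_8)=\mathrm{SL}_2(3)$. For odd $\ell$, the Weil representation gives $B_{\mathbb Q}(\ell^{1+2a})=\pm\ell^{1+2a}{:}\mathrm{Sp}_{2a}(\ell)$. Put $\mathcal H=\pm3^{1+2}{:}\mathrm{SL}_2(3)$.

**Tensor splitting.** Suppose $V=W\otimes_FW'$ and $Y\trianglelefteq G$ is absolutely irreducible on $W$. If $B_F(Y)\le G$ induces every automorphism fixing the character of $W$, then
$$C_G(F)=B_F(Y)\otimes U,\qquad U=C_G(Y).\tag{2}$$
If $F$ is CM and $G=C_G(F)$ is primitive and maximal, then $U$ is irreducible, primitive and maximal finite in $\mathrm{GL}_F(W')$.

**Lemma 3.** Let $N$ be absolutely irreducible over an imaginary quadratic field $K$, with rational character $\psi$. Each automorphism fixing $\psi$ is induced by some $a\in\mathbb Q[N]$ with $aa^*=c$, a positive squarefree integer. It is induced by $B_K(N)$ exactly when $c=1$, or $K=\mathbb Q(\sqrt{-c})$, or $c=2$ and $K=\mathbb Q(i)$. If $\psi(1)$ is odd, then $c=1$.

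*Proof.* Skolem–Noether gives $a$, and $aa^*$ centralizes $N$. A power of the orthogonal map $a/\sqrt c$ is a real scalar, so this map has finite order. Thus $\lambda a$, with $\lambda\in K$, has finite order exactly when $\lambda^2c\in\mu_K$. This gives the three cases. Finally, $\mathrm{nrd}(a)^2=c^{\psi(1)}$. ∎

Consequently $B_K(N)$ has a nonreal character only for $K=\mathbb Q(i)$, $\mathbb Q(\omega)$ or $\mathbb Q(\sqrt{-c})$. One reads $c$ from a character table: nonzero values $z$ on the outer coset satisfy $|z|^2\in c\,\mathbb Q^{\times2}$.

**Lemma 4.** Let $\mathrm{End}(N)=L$ be a field, with $\mu_L\le N$. Let $x$ normalize $N$ and induce on $L$ an automorphism $\tau$ of order $r$, with fixed field $K$.

(a) Suppose $x^r\in N$. The finite groups $\langle N,y\rangle$ in which $y$ acts on $N$ as $x$ does are the *twists* $\langle N,\lambda x\rangle$, where $\nu=\mathrm N_{L/K}(\lambda)\in\mu_K$. The conjugacy class depends only on $\nu$ modulo $\mathrm N_{L/K}(\mu_L)$.

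(b) If $r=2$, $x^2\in L^\times N$ and $d=\dim_LV$ is odd, then $x$ can be rescaled so that $x^2\in N$. If moreover $x^2\in L$, we can achieve $x^2=1$.

*Proof.* (a) We have $yx^{-1}=\lambda\in L$ and $y^r=\nu x^r$. Now apply Hilbert 90.

(b) Write $x^2=bg$ with $b\in L$ and $g\in N$. In an $L$-basis, $\mathrm N_{L/K}(\det x)=b^d\det g$. So $b^\tau/b$ is a root of unity. Rescale $x$ by $b^{(d-1)/2}/\det x$. ∎

A unit that is a norm must be an $r$-th power modulo each totally ramified prime. For totally imaginary $K$, $r=2$ and only odd ramified primes, this condition is sufficient by Hasse's norm theorem.

**Completing a list.** In each dimension we first show that every primitive maximal group is on a list. Each listed group has $\mathrm{End}(G)=K$ imaginary quadratic or cyclic quartic CM, so its symplectic overgroups have the same $K$. Orders are bounded, and overgroups of primitive groups are primitive. It therefore suffices to check that the listed groups are primitive, and that none is conjugate into another with the same $K$.

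By induction, an imprimitive group lies in $H\wr S_k$ with $H$ primitive and maximal. Here $H$ has the same $K$, and the group permutes transitively $k>1$ $K$-subspaces, the *blocks*, with $k\mid\dim_KV$.

## 3. Quoted data

By [HM], the quasisimple groups with a faithful irreducible character of the following degrees are as shown. From degree 6 on, we list only rational and imaginary quadratic characters, since these degrees are needed only when they equal $n$.

| Degree | Rational | Other [generators of the field] |
|---|---|---|
| 2 | | $\mathrm{SL}_2(5)\,[\sqrt5]$ |
| 3 | | $A_5\,[\sqrt5]$; $3.A_6\,[\sqrt5,\omega]$; $L_2(7)\,[\sqrt{-7}]$ |
| 4 | $A_5,\mathrm{SL}_2(5),\mathrm{SL}_2(9)$ | $\mathrm{SL}_2(7),2.A_7\,[\sqrt{-7}]$; $\mathrm{Sp}_4(3)\,[\omega]$ |
| 5 | $A_5,A_6$ | $L_2(11)\,[\sqrt{-11}]$; $U_4(2)\,[\omega]$ |
| 6 | $\mathrm{SL}_2(5),L_2(7),A_7,U_3(3),U_4(2)$ | $3.A_6,3.A_7,6.L_3(4),6.U_4(3)\,[\omega]$; $\mathrm{SL}_2(11)\,[\sqrt{-11}]$ |
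| 7 | $L_2(7),L_2(8),U_3(3),A_8,\mathrm{Sp}_6(2)$ | $U_3(3)\,[i]$ |
| 9 | $A_6,A_{10}$ | $3.A_6\,[\omega]$; $L_2(19)\,[\sqrt{-19}]$ |
| 10 | $A_6,L_2(11)_a,L_2(11)_b,\mathrm{SL}_2(11),M_{11},A_{11},U_5(2)$ | $M_{11},2.M_{12}\,[\sqrt{-2}]$; $A_7,2.L_3(4),2.M_{22}\,[\sqrt{-7}]$; $U_4(2)\,[\omega]$; $\mathrm{SL}_2(19)\,[\sqrt{-19}]$ |
| 11 | $L_2(11),M_{11},M_{12},A_{12}$ | $L_2(23)\,[\sqrt{-23}]$; $U_5(2)\,[\omega]$ |

Each entry is one character up to automorphisms and Galois conjugacy. The entry $L_2(11)_b$ comes from the action on 11 points.

The nonreal characters have Schur index 1. So do the rational ones of degree at least 5, with four exceptions (see [N]). The algebras of $\mathrm{SL}_2(5)$ in degree 6, and of $\mathrm{SL}_2(11)$ and $U_5(2)$ in degree 10, ramify at $\{2,\infty\}$. That of $U_3(3)$ in degree 6 ramifies at $\{3,\infty\}$.

Character values, automorphisms and subgroups of these groups are taken from [ATLAS] and stated where used. Facts about the reflection groups $G_{31}$ and $G_{34}$ are in [LT, CS].

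In Sections 4–6, $G$ is primitive and maximal.

## 4. Odd $n$

For $n=1$ the groups are $C_4$ and $C_6$. Let $n\in\{3,5,7,9,11\}$. By (1), $s$ and $\chi(1)$ are odd, and $\mathbb Q(\chi)$ has a unique quadratic subfield $K$, which is imaginary. So $G$ is primitive in $\mathrm{GL}_n(K)$. By Clifford's theorem, a constituent $\psi$ of a normal subgroup satisfies $\psi(1)[K(\psi):K]\mid n$.

**Case $F^*(C)=A$.** Then $C=A$, and $G/A$ has odd order $\chi(1)$. If $m=18$ or $54$, then $G$ is $\pm$ a 3-group, hence cyclic and imprimitive. Otherwise $m=2q$ with $q\in\{7,11,19,23\}$. Then $G\le\pm C_q{:}C_{(q-1)/2}<\pm L_2(q)$ in dimension $q-1$. So this case does not occur.

**Case of an extraspecial factor, or a component of degree 3.** The divisibility condition allows only $3^{1+2a}$ with $K=\mathbb Q(\omega)$, and $L_2(7)$ with $K=\mathbb Q(\sqrt{-7})$. For $n=3$, Lemma 2 gives $\mathcal H$ and $\pm L_2(7)$.

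For $n=9$, a normal factor of degree 3 gives a splitting (2). Irreducible finite subgroups of $\mathrm{GL}_3(\mathbb Q)$ are monomial, so $U$ has a nonreal character and is one of the two groups just found. Hence $G$ always has a normal $3^{1+4}$ or $L_2(7)^2$, and Lemma 2 determines $G$.

**Case of a component $Y$ of degree $n$.** Here $G=B_K(Y)$, so each nonreal entry of the table gives one group.

For a rational entry, Lemma 3 gives $G=\mu_KB_{\mathbb Q}(Y)$ with $K=\mathbb Q(i)$ or $\mathbb Q(\omega)$. Except for $L_2(8)$, $U_3(3)$ and $\mathrm{Sp}_6(2)$, the character comes from a 2-transitive action on $n+1$ points. That action extends to the stabilizer of the character in $\mathrm{Aut}(Y)$, so $G\le\mu_K\times S_{n+1}$. We also have the irreducible embeddings
$$S_8,\ L_2(8){:}3,\ U_3(3){:}2<\mathrm{Sp}_6(2),\qquad S_6<U_4(2).$$

The following groups remain.

| $n$ | Groups |
|---|---|
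| 3 | $\mathcal H$, $\pm L_2(7)$ |
| 5 | $C_4\times S_6$, $C_6\times U_4(2)$, $\pm L_2(11)$ |
| 7 | $C_4\times\mathrm{Sp}_6(2)$, $C_6\times\mathrm{Sp}_6(2)$, $C_4\times U_3(3)$ |
| 9 | $C_4\times S_{10}$, $C_6\times S_{10}$, $B_{\mathbb Q(\omega)}(3.A_6)$, $\pm3^{1+4}{:}\mathrm{Sp}_4(3)$, $\pm(L_2(7)\wr S_2)$, $\pm L_2(19)$ |
| 11 | $C_4\times S_{12}$, $C_6\times S_{12}$, $C_6\times U_5(2)$, $\pm L_2(23)$ |

They are primitive. By comparison of orders, any homomorphism to $S_k$ with $k\le n$ kills the defining normal subgroup, except for $3.A_6$. That group has no subgroup of index 3 or 9.

Orders, and the fact that perfect subgroups of $\mu_K\times(\text{a rational group})$ are rational, exclude all containments but one. The remaining one would embed $A_6$ in $\mathrm{Sp}_4(3)$. This is impossible, because every Klein four-group in $\mathrm{Sp}_4(3)$ contains $-1$. So the counts are $2,3,3,6,4$.

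## 5. Dimensions 4 and 8

First we show that $\mathrm{End}(G)=K$ is a field. Otherwise $s=2$. If $\chi(1)=2$, then $\mathrm{End}(G)\cong\mathbb Q[G]$ contains a noncentral root of unity. If $\chi(1)=4$, then $\chi$ is rational and $G$ is a $\{2,3,5\}$-group. None of these primes splits in $\mathbb Q(\omega)$, so $\omega\in\mathrm{End}(G)$. Both conclusions contradict Lemma 2(b).

Put $T_\pm=2^{1+4}_\pm$ and $\Pi=C_4\circ T_+$, the Pauli group. Let $G_8=B_{\mathbb Q(i)}(Q_8)=C_4.S_4$ and $G_{31}=B_{\mathbb Q(i)}(\Pi)=\Pi.S_6$. Elements of $G_8$ over transpositions have square $\pm i$, so the preimage of $S_3$ is $C_3{:}C_8$.

We need three subgroups of $G_{31}$. The reflections in
$$(1,0,0,0),\quad(1,1,1,1),\quad(0,1,i,0),\quad(0,0,1,-1)$$
normalize $\Pi$ and generate $W(A_4)=S_5$. Next, $\Pi$ is the preimage in $\mathrm{Spin}(6)=\mathrm{SU}(4)$ of the diagonal subgroup of $\mathrm{SO}(6)$. Lift the permutation group $A_6$, and the group $S_5$ acting by permutation $\oplus$ sign, and adjust by scalars. This shows that $G_{31}$ contains $\mathrm{SL}_2(9)$ and a group $(C_4\circ\mathrm{SL}_2(5)).2$. In the latter, $\mathrm{SL}_2(5)$ has degree 2, because its image lies in $\mathrm{SO}(4)$.

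We distinguish cases by the degree of $F^*(C)$.

### 5.1 Degree 4

Here $K$ is imaginary quadratic, so no component has degree 2. Thus $G=B_K(Y)$, where $Y$ is $\Pi$, $T_\pm$ or quasisimple.

The groups $W(F_4)$ and $T_-.A_5$ induce subgroups of index 2 in $\mathrm{Aut}(T_\pm)$, with $c=1$. The other coset has $c=2$: take $a=1+t$ with $t\in T_\pm$ and $t^2=-1$. Also $T_-.A_5<\mathrm{Sp}_4(3)$. This leaves $G_{31}$, the two groups $B_{\mathbb Q(\sqrt{-2})}(T_\pm)$, and $C_3\times W(F_4)$.

For $A_5$ we get $\mu_K\times S_5$, which lies in $G_{31}$ when $K=\mathbb Q(i)$. For $\mathrm{SL}_2(9)$ we have $c=3$, giving $C_4\circ\mathrm{SL}_2(9)<G_{31}$ and $C_3\times2.S_6<C_3\times\mathrm{Sp}_4(3)$. Further, $B_K(\mathrm{SL}_2(5))<B_K(\mathrm{SL}_2(9))$ via $S_5<S_6$, and $\mathrm{SL}_2(7)<2.A_7$. This leaves $C_6\times S_5$, $C_3\times\mathrm{Sp}_4(3)$ and $2.A_7$.

### 5.2 $F^*(C)=A\circ X$, with $X=\mathrm{SL}_2(5)$ of degree 2

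Now $V=\mathbb Q[X]$ is a definite quaternion algebra over $\mathbb Q(\sqrt5)$, and $C_G(X)$ consists of right multiplications $R_u$. It is abelian, since otherwise $K$ would be real. So it equals $A$, and $[G:XA]\le2$.

If $m=2$, then $\chi$ is real, which is impossible. If $m=10$, an element outside $XA$ would act on $A$ with order 4, so $G=C_5\times X$.

Let $m=4$ or $6$. Let $\sigma$ be the automorphism of $V$ induced by $(12)\in S_5$. Choose $u\in X$ of order 3 over $(345)$, and $j\in X$ over $(12)(34)$. Then $\sigma u=u$, $\sigma j=-j$, and $j$ inverts $u$. So we have the following extensions $\langle XA,x\rangle$, all with $x^2=1$.

| $A$ | $x$ | $K$ |
|---|---|---|
| $\langle R_j\rangle$ | $\sigma$ | $\mathbb Q(\sqrt{-5})$ |
| $\langle-R_u\rangle$ | $\sigma$ | $\mathbb Q(\omega)$ |
| $\langle-R_u\rangle$ | $\sigma R_j$ | $\mathbb Q(\sqrt{-15})$ |

Each has two twists, given by $x$ and $\varepsilon x$. They differ in whether a transposition of $G/A=S_5$ lifts to an involution.

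The remaining possibility, $K=\mathbb Q(i)$, gives only the subgroup of $G_{31}$ above, since $i$ is not a square modulo $2+i$.

Every $S_5$ in $U_4(2)$ is conjugate into a fixed $S_6$. The two classes of $S_5$ there give groups $\mathrm{SL}_2(5)$ of degrees 2 and 4. So exactly one twist over $\mathbb Q(\omega)$ lies in $C_3\times\mathrm{Sp}_4(3)$, and we discard it.

### 5.3 $F^*(C)=A\circ Q_8$

In dimension 4 we have $G=B_K(Q_8)$, and Lemma 3 gives $G_8$, $\mathrm{GL}_2(3)$ and $C_3\times\mathrm{SL}_2(3)$.

In dimension 8, $C$ contains $A\circ\mathrm{SL}_2(3)$ with index at most 2, and has degree 2. Let $L$ be its field. Either $G=C$ and $L=K$, or $\chi(1)=4$ and $[G:C]=[L:K]=2$. So $L$ is a quartic CM field. By Lemma 2, $\mu_L=A$ and $C=B_L(Q_8)$.

Any further generator of $C$ can be taken as $\lambda(1+t)$, with $t\in Q_8$ and $2\lambda^2\in A$. Hence $L$ is one of
$$\mathbb Q(\zeta_5),\quad\mathbb Q(\zeta_8),\quad\mathbb Q(\zeta_{12}),\quad\mathbb Q(\omega,\sqrt{2}),\quad\mathbb Q(\omega,\sqrt{-2}).$$
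The first gives $C_5\times\mathrm{SL}_2(3)<C_5\times X$.

In the other cases, $Q_8$ is realizable over each imaginary quadratic subfield $K$. So $V=K^2\otimes_KL$, and $1\otimes\tau$ normalizes $C$. Thus $G\ne C$. As $C$ induces all of $\mathrm{Aut}(Q_8)$, the group $G$ is a twist of $\langle C,1\otimes\tau\rangle$, where $\tau$ moves $A$. Put $U=C_G(Q_8)=A.2$.

* $K=\mathbb Q(\sqrt{-2})$. Then $U=SD_{16}$ or $D_{12}$; the twist $Q_{12}$ fails the norm test at 3. So $G<\mathrm{GL}_2(3)\otimes\mathrm{GL}_2(3)$.
* $K=\mathbb Q(i)$. For $m=8$, $U$ is the modular group of order 16, whose characteristic four-group contradicts Lemma 1. For $m=12$, $U$ is $C_3{:}C_8<G_8$ or $C_4\times S_3$. This leaves $G_8\otimes S_3$.
* $K=\mathbb Q(\omega)$. Then $m=12$ and $O_2(U)=D_8$ or $Q_8$. So $G=B_K(T_\pm)$, which was treated in 5.1.
* $K=\mathbb Q(\sqrt{-6})$. Both $U=D_{12}$ and $U=Q_{12}$ occur, since $1+\sqrt2$ has norm $-1$. Here $C=C_3\times2.S_4$, with $2.S_4$ binary octahedral.

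### 5.4 $C=A$

Now $V=\mathbb Q(\zeta_m)$, and $G$ is an extension of $A$ by $\Delta\le(\mathbb Z/m)^\times$ with $-1\notin\Delta$. The extension determines the matrix group, and $K$ is the fixed field of $\Delta$. A split extension can be maximal only if $\Delta$ is maximal subject to $-1\notin\Delta$.

**$m=8,16$.** The group is semidihedral. Since $SD_{16}<\mathrm{GL}_2(3)$, only $SD_{32}$ remains.

**$m=10$.** We get $C_{10}$.

**$m=12$.** The candidates are $C_3\times D_8$ (imprimitive), $C_3\times Q_8$ and $C_3{:}C_8$ (not maximal), and $C_4\times S_3$.

**$m=20,30$.** Here $\Delta$ is cyclic and nontrivial. If it centralizes $C_5$, then $G=C_5\times J$ with $J=D_8$, $Q_8$, $Q_{12}$ or $D_{12}$. The first is imprimitive and the next two lie in $C_5\times X$. This leaves $C_{10}\times S_3$.

Otherwise, the split groups over $\mathbb Q(i)$ and $\mathbb Q(\omega)$ lie in $\mu_K\times S_5$. This leaves $C_{20}{:}C_4$ over $\mathbb Q(\sqrt{-5})$ and $C_{30}{:}C_4$ over $\mathbb Q(\sqrt{-15})$.

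If $i\in K$, the norm test at 5 excludes nonsplit twists. In the other cases there is one nonsplit class, with $\nu=-1$. For $|\Delta|=2$ it is $C_3\times Q_{20}<C_3\times X$. For $|\Delta|=4$ it is the normalizer of $C_5$ in a group from 5.2, because a lift of a 4-cycle to $X\langle x\rangle$ has fourth power $-1$.

**$m=24$.** If $13\in\Delta$, then $G$ has a normal modular group of order 16, which is impossible. So $\Delta\le\{1,5,7,11\}$ or $\Delta\le\{1,11,17,19\}$. Elements acting on $C_8$ as 3 or 5 lift to involutions. For $|\Delta|=2$, a nonsplit extension therefore needs $\Delta=\langle7\rangle$ or $\langle17\rangle$. The first gives $C_3\times Q_{16}<C_3\times2.S_4$. The second fails the norm test, as $\zeta_8$ is not a square in $\mathbb F_9$.

For $|\Delta|=4$, work in a Sylow 2-subgroup and choose an involution $v$ over 11. All such involutions are conjugate under $C_8$. So some $t$ over 7, respectively 17, commutes with $v$, and then $t^2=\pm1$.

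If $17\in\Delta$, then $G=SD_{16}\otimes\langle C_3,t\rangle$, and $SD_{16}$ can be enlarged to $\mathrm{GL}_2(3)$. If $7\in\Delta$ and $t^2=-1$, then $G$ is the subgroup $(C_3\times Q_{16}).2$ of a group over $\mathbb Q(\sqrt{-6})$ from 5.3. Only the split group $C_{24}{:}2^2$ remains.

### 5.5 The lists

In dimension 4 we have $G_8$, $C_4\times S_3$, $\mathrm{GL}_2(3)$, $C_3\times\mathrm{SL}_2(3)$ and $C_{10}$. None lies in $C_4\wr S_2$ or $C_6\wr S_2$ with the same field, and $C_4\times S_3\not\le G_8$. So $P(2)=5$.

In dimension 8 we have the following groups.

| $K$ | Groups | Number |
|---|---|---|
| $\mathbb Q(i)$ | $G_{31}$, $G_8\otimes S_3$ | 2 |
| $\mathbb Q(\sqrt{-2})$ | $B_K(T_+)$, $B_K(T_-)$ | 2 |
| $\mathbb Q(\omega)$ | $C_3\times\mathrm{Sp}_4(3)$, $C_3\times W(F_4)$, $C_6\times S_5$, one twist from 5.2 | 4 |
| $\mathbb Q(\sqrt{-5}),\mathbb Q(\sqrt{-6}),\mathbb Q(\sqrt{-15})$ | for each field, two twists and one split group from 5.4 | 9 |
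| $\mathbb Q(\zeta_5)$ | $C_5\times X$, $C_{10}\times S_3$ | 2 |
| two other fields | $2.A_7$, $SD_{32}$ | 2 |

*Primitivity.* By the lists in dimensions 2 and 4, an imprimitive group here would have $K=\mathbb Q(i)$, $\mathbb Q(\sqrt{-2})$ or $\mathbb Q(\omega)$ and order prime to 5, or $K=\mathbb Q(\zeta_5)$ and order prime to 3. Three groups need checking. Two contain $W(F_4)$, whose homomorphisms to $S_4$ kill $T_+$. In $G_8\otimes S_3$, the normal $C_3$ fixes each block. So there would be two blocks, both fixed by the $K$-irreducible group $\mathrm{SL}_2(3)\otimes C_3$, which is absurd.

*Containments.* The following observations exclude those not ruled out by orders.

* A Sylow 3-subgroup of $G_{31}$ is $C_3\otimes C_3$, so every fixed-point-free $C_3$ is conjugate to $1\otimes C_3$. Its normalizer has order at most $16\cdot36$, and so equals $G_8\otimes(C_3{:}C_8)$. This has the same order as $G_8\otimes S_3$, but a different centralizer of $O_2$.
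* The groups $W(F_4)$ and $S_5$ contain elements of determinant $-1$, and $C_3\times\mathrm{Sp}_4(3)$ does not. The two groups of order 720 over $\mathbb Q(\omega)$ have different components.
* Over $\mathbb Q(\sqrt{-5})$ and $\mathbb Q(\sqrt{-15})$, the normalizer of $C_5$ in either twist is nonsplit. Over $\mathbb Q(\sqrt{-6})$, an embedded $C_{24}{:}2^2$ would be $O_3(G)$ times a Sylow 2-subgroup, which is also nonsplit.
* The group $C_5\times X$ has only one involution.

So $P(4)=21$.

## 6. Dimensions 12 and 20

Let $2n=4p$ with $p=3$ or $5$. A component of degree 2 would force $8\mid4p$. So either $F^*(C)$ is $A$ or $A\circ Q_8$, or $G$ has a normal quasisimple or extraspecial subgroup $Y$ of degree $p$ or $2p$.

### 6.1 The first alternative

Put $S=1$ or $\mathrm{SL}_2(3)$ respectively, and $U=C_G(S)$. Then $[G:SU]\le2$ and $U/A\le(\mathbb Z/m)^\times$. Restriction to a subgroup of index 2 preserves or halves the dimension of an irreducible module. So $p\mid\varphi(m)$, since otherwise $\dim V$ would be a power of 2.

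If $m=26$ or $50$, then $G/A$ has odd order. The first gives $\pm C_{13}{:}C_3$. The second gives $\pm$ a 5-group, which is imprimitive.

Otherwise $A=A_0\times A_1$, with $|A_0|=q\in\{7,9,11\}$ and $|A_1|\in\{2,4,6\}$. We show that this is impossible. First we claim that
$$G=A_0{:}(J\times\langle\gamma\rangle),$$
where $J/SA_1$ is a 2-group, and $\gamma$ is trivial or has order $p$ and acts faithfully on $A_0$.

For $q=9$, we have $3\nmid[U:A]$. Otherwise there would be a normal nonabelian subgroup of order 27 and exponent 9, with a characteristic $C_3^2$. Take $\gamma=1$, and let $J$ be $S$ times a Sylow 2-subgroup.

For prime $q$, take a complement $J^*$ to $A_0$, and let $J$ be its subgroup acting on $A_0$ by $\pm1$. If $J\ne J^*$, the Sylow $p$-subgroup of $U\cap J^*$ is normal in $J^*$. It has order $p$, or order 9 when $m=42$. In the latter case it is not cyclic, since $\omega$ is not a cube modulo 7. Maschke's theorem then gives a normal complement $\langle\gamma\rangle$ to $J$. This proves the claim.

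Write $\mathbb Q(A_0)=R\otimes F$, with $R$ real of degree $p$ and $F$ imaginary quadratic. Suppose $\gamma=1$, and let $W$ be a minimal nonzero $J$-stable $F$-subspace. Its dimension is a power of 2, by the same halving argument. Since $V=RW$ is a sum of copies of $W$, we get $\dim W=4$ and $V=R\otimes W$. Now $\mathrm{End}(G)=R\otimes\mathrm{End}_{F,J}(W)$, so adjoining $\mathrm{Gal}(R/\mathbb Q)$ gives a larger symplectic group.

Hence $\gamma\ne1$, $q$ is prime, and $V=\mathbb Q(\zeta_q)\otimes_FV^\gamma$. The action of $C_q{:}C_{q-1}$ on $\mathbb Q(\zeta_q)$ extends to $\mathrm{PGL}_2(q)$, with $L_2(q)$ acting $F$-linearly. So $G$ normalizes $L_2(q)\otimes1\subset\mathbb Q[G]$. This contradicts maximality.

### 6.2 $Y$ has degree $p$

Let $F$ be the field of $Y$, and put $U=C_G(Y)$ and $G_0=C_G(F)$.

**(a) $Y=5^{1+2}$.** Then $G=\pm5^{1+2}{:}\mathrm{SL}_2(5)$.

**(b) $F=\mathbb Q$.** By Lemma 3, (2) and $S_5<S_6$, we have $G=S_6\otimes U$, where $U$ is one of the five groups in dimension 4.

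**(c) $Y=L_2(7)$, $3^{1+2}$, $L_2(11)$ or $U_4(2)$.** Here $G_0=B_F(Y)\otimes U$ with $U\le\mathrm{GL}_2(F)$.

Suppose $G=G_0$. For $F=\mathbb Q(\omega)$, Section 5 gives $U=C_3\times\mathrm{SL}_2(3)$. For the other two fields, $U$ has rational traces, so it is $D_8$ (imprimitive), $D_{12}$, $Q_{12}$ or $\mathrm{SL}_2(3)$. The last two require that 3, respectively 2, does not split in $F$. We get
$$L_2(7)\otimes D_{12},\quad L_2(7)\otimes Q_{12},\quad L_2(11)\otimes D_{12},\quad L_2(11)\otimes\mathrm{SL}_2(3).$$

Suppose $G\ne G_0$. By Lemma 4(b), an antilinear involution $\kappa$ of $F^p$ normalizes $Y$. The group $U$ is abelian, since otherwise $\mathrm{End}(G)=\mathbb Q$. If $U$ is scalar, then $G=\langle G_0,\kappa\otimes y\rangle$ with $y$ antilinear and $y^2=\pm1$. A nonscalar matrix of order 4 then commutes with $y$, contrary to Lemma 2(b).

So $U=\mu_{FK}$, where $K=\mathrm{End}(G)\ne F$ is $\mathbb Q(i)$ or $\mathbb Q(\omega)$. Thus $G$ is a twist of $\langle G_0,\kappa\otimes1\rangle$ on $F^p\otimes_{\mathbb Q}K$. The norm test gives two twists, except for $(F,K)=(\mathbb Q(\sqrt{-7}),\mathbb Q(\omega))$, where it gives one.

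**(d) $Y=A_5$ or $3.A_6$, of degree 3.** Here $G_0=YU$, and $U=C_6$ for $3.A_6$.

For $A_5$, the group $U\le\mathrm{GL}_2(\mathbb Q(\sqrt5))$ is again abelian. It is not $\pm1$, because $\pm S_5$ and its twist by $\varepsilon$ already act in dimension 6. If $|U|=10$, then $G=C_{10}\times A_5$, as in 5.2.

Otherwise $L=\mathrm{End}(G_0)$ is $\mathbb Q(\sqrt5,i)$ or $\mathbb Q(\sqrt5,\omega)$. By Lemma 4(b), both imaginary quadratic subfields $K$ occur. As in 5.2, there is one twist for $K=\mathbb Q(i)$ and there are two otherwise.

Write $E_K(Y)$ for the twists in (c) and (d). Twisting multiplies $\det_Kx$ by $\nu^p$. So when there are two twists, exactly one has all determinants in $\mu_K^2$, and they are not conjugate.

### 6.3 $Y$ has degree $2p$

Now $G=B_K(Y)$. The quaternion algebras listed in Section 3 contain $i$, so $\chi$ is nonreal by Lemma 2(b). Each nonreal entry of the table gives one candidate.

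For the rational entries, the character tables give the following nontrivial values of $c$:

* $c=2$ for $\mathrm{SL}_2(5)$ and $L_2(7)$ in degree 6, and for $A_6$, $\mathrm{SL}_2(11)$ and $U_5(2)$ in degree 10;
* $c=3$ for $U_3(3)$ and $L_2(11)_b$.

So each rational entry gives candidates over $\mathbb Q(i)$ and $\mathbb Q(\omega)$. The five with $c=2$ also give one over $\mathbb Q(\sqrt{-2})$.

### 6.4 The list in dimension 12

We discard the following candidates.

* The group $B_{\mathbb Q(i)}(\mathrm{SL}_2(5))=\mathrm{GL}_2(5)$ is monomial, being in the principal series.
* The degree 6 character of $S_5$ is induced from a character of order 4 of $5{:}4$. So $E_{\mathbb Q(i)}(A_5)$ is monomial. Multiplying odd elements by $i$ gives a signed permutation group, so one $E_{\mathbb Q(\omega)}(A_5)$ is monomial too.
* Both groups $E_{\mathbb Q(\sqrt{-15})}(A_5)$ lie in groups $E_{\mathbb Q(\sqrt{-15})}(3.A_6)$, via $S_5<S_6$.
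* One $E_{\mathbb Q(i)}(3^{1+2})$ lies in $C_4\times W(E_6)$, since $3^{1+2}{:}\mathrm{GL}_2(3)<W(E_6)$.

Now let $K=\mathbb Q(\omega)$. We also discard the following subgroups of $G_{34}=B_K(6.U_4(3))=6.U_4(3).2$.

* It contains $W(E_6)$ and $S_7$, hence $B_K(Y)$ for $Y=U_4(2),A_7,L_2(7)$.
* It contains $3.A_6<3.A_7$ and $6.L_3(4)$. For these, $B_K(Y)=\mu_KY$. Indeed, each outer automorphism fixing the character gives an outer value $z$ with $|z|^2$ not a norm from $K$.
* The subgroups $U_3(3)$ of $U_4(3)$ form one class. By the Frattini argument, $G_{34}$ contains $B_K(U_3(3))$. It then contains $E_K(L_2(7))$, since $\mathrm{PGL}_2(7)<U_3(3){:}2$.
* The group $U_4(3)$ contains $M_{10}$. On the preimage of its $A_6$, the character is not $1+5$, which is not $M_{10}$-stable. It is not irreducible, by the second item. So it is $3+3'$, and one $E_K(3.A_6)$ lies in $G_{34}$.

The following groups remain.

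| $K$ | Groups | Number |
|---|---|---|
| $\mathbb Q(i)$ | $B_K$ of $L_2(7),A_7,U_3(3),U_4(2)$; two $E_K(L_2(7))$; one $E_K(3^{1+2})$ | 7 |
| $\mathbb Q(\sqrt{-2})$ | $B_K$ of $\mathrm{SL}_2(5),L_2(7)$ | 2 |
| $\mathbb Q(\omega)$ | $G_{34}$, $B_K(\mathrm{SL}_2(5))$, $\mathcal H\otimes\mathrm{SL}_2(3)$, one $E_K(A_5)$, one $E_K(3.A_6)$ | 5 |
| $\mathbb Q(\sqrt{-5})$ | two $E_K(A_5)$ | 2 |
| $\mathbb Q(\sqrt{-15})$ | two $E_K(3.A_6)$ | 2 |
| $\mathbb Q(\sqrt{-7})$ | $L_2(7)\otimes D_{12}$, $L_2(7)\otimes Q_{12}$ | 2 |
| three other fields | $\mathrm{SL}_2(11)$, $C_{10}\times A_5$, $\pm C_{13}{:}C_3$ | 3 |

For $K=\mathbb Q(\omega)$, let $\delta$ be the determinant of the invariant Hermitian form, modulo norms. It is shared by overgroups, and the classes $1,2,5$ are distinct. We have $\delta=1$ for monomial groups and for $G_{34}$, which preserves a unimodular Eisenstein lattice.

For $B_K(\mathrm{SL}_2(5))$ and $\mathcal H\otimes\mathrm{SL}_2(3)$, the form is $\langle1,2\rangle\otimes\langle a_1,a_2,a_3\rangle$, because $(-1,-1)_{\mathbb Q}\cong(-3,-2)_{\mathbb Q}$. So $\delta=2$.

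In 6.2(d), if $x$ preserves $\mathrm{Tr}_{L/K}(h)$, then $\varepsilon x$ preserves $\mathrm{Tr}_{L/K}(\sqrt5\,\varepsilon^{-1}h)$. The determinant changes by $5^3$. So the two surviving twists have $\delta=5$.

*Primitivity.* Unless $Y$ is $A_5$, $\mathrm{SL}_2(5)$ or $3.A_6$, comparison of orders shows that $Y$ fixes each of the at most six blocks. (For $3^{1+2}$, use $\mathcal H$.) This contradicts the $K$-irreducibility of $Y$ or, in the tensor cases, the primitivity of $U$. In the three exceptional cases, $G$ would be monomial over $\mathbb Q(i)$ or $\mathbb Q(\omega)$, which its field or $\delta$ excludes. The field of $\pm C_{13}{:}C_3$ does not occur in dimension 4.

*Containments.* Over $\mathbb Q(i)$, the group $\mathrm{PGL}_2(7)$ does not embed in $S_7$, $U_3(3)$ or $W(E_6)$. By orders, the surviving $E_K(3^{1+2})$ could lie only in $C_4\times W(E_6)$, but it has an element of determinant $\pm i$. Over $\mathbb Q(\omega)$, use $\delta$, orders, and $S_5\not\le M_{10}$. Orders settle the rest. So $P(6)=23$.

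### 6.5 The list in dimension 20

We discard candidates using the following inclusions.

* $S_6<U_4(2)$ removes $S_6\otimes(C_3\times\mathrm{SL}_2(3))$ and $B_{\mathbb Q(\omega)}(A_6)$.
* $S_6\times2<U_4(2).2$ puts $S_6\otimes(C_4\times S_3)$ inside an $E_{\mathbb Q(i)}(U_4(2))$.
* $L_2(11)_b<M_{11}<A_{11}$ removes $B_{\mathbb Q(i)}(L_2(11)_b)$ and both groups from the rational character of $M_{11}$.
* $B_{\mathbb Q(\sqrt{-2})}(2.M_{12})=2.M_{12}.2$ contains the candidates over this field for $M_{11}$, $A_6$ and $\mathrm{SL}_2(11)$. They are the preimages of $M_{11}$, of $A_6.2^2$, and of the normalizer of a maximal $L_2(11)<M_{12}$.
* $B_{\mathbb Q(\sqrt{-7})}(2.M_{22})=2.M_{22}.2$ contains those for $A_7$ and $2.L_3(4)$, as the preimages of $A_7$ and $L_3(4).2_2$.
* The subgroups $U_4(2)$ and $L_2(11)$ of $U_5(2)$ each form one class, and have degree 5. Their normalizers are $3\times U_4(2)$ and $L_2(11)$, and these double in $U_5(2).2$. So for each of them, exactly one twist $E_{\mathbb Q(i)}$ lies in $B_{\mathbb Q(i)}(U_5(2))$.

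The following groups remain.

| $K$ | Groups | Number |
|---|---|---|
| $\mathbb Q(i)$ | $B_K$ of $A_6,L_2(11)_a,\mathrm{SL}_2(11),A_{11},U_5(2)$; $S_6\otimes G_8$; one $E_K(U_4(2))$; one $E_K(L_2(11))$ | 8 |
| $\mathbb Q(\sqrt{-2})$ | $B_K(U_5(2))$, $2.M_{12}.2$, $S_6\otimes\mathrm{GL}_2(3)$ | 3 |
| $\mathbb Q(\omega)$ | $B_K$ of $L_2(11)_a,L_2(11)_b,\mathrm{SL}_2(11),A_{11},U_5(2),U_4(2)$; $U_4(2)\otimes(C_3\times\mathrm{SL}_2(3))$; two $E_K(L_2(11))$ | 9 |
| $\mathbb Q(\sqrt{-11})$ | $L_2(11)\otimes D_{12}$, $L_2(11)\otimes\mathrm{SL}_2(3)$ | 2 |
| $\mathbb Q(\zeta_5)$ | $\pm5^{1+2}{:}\mathrm{SL}_2(5)$, $C_{10}\times S_6$ | 2 |
| two other fields | $2.M_{22}.2$, $\mathrm{SL}_2(19)$ | 2 |

*Primitivity.* Argue as in 6.4, noting that $U_4(2)$ has minimal permutation degree 27. Only $Y=A_6$ can move blocks, and then there are ten. The character of $S_6\le G$ would be induced from a linear character of $S_3\wr S_2$. Its restriction to $A_6$ would be $1+9$ or $5+5'$. But it is irreducible or twice an irreducible.

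*Containments.* The two groups over $\mathbb Q(\zeta_5)$ are incomparable by orders. Elsewhere, $G<G'$ implies $Y\le Y'$, since $G'/Y'$ is solvable. Equality is impossible, because twists have equal orders and $D_{12}\not\le\mathrm{SL}_2(3)$. So $Y'$ is $A_{11}$, $U_5(2)$, $U_4(2)$ or $2.M_{12}$.

If $Y'=A_{11}$, then $Y$ is transitive on 11 points, so $G=B_{\mathbb Q(\omega)}(L_2(11)_b)$. But $\mathrm{PGL}_2(11)\not\le S_{11}$. For the other $Y'$ there are three cases.

* $Y=A_6$ has degree 5. Then $G/\mu_K=S_6\times S_4$, where an element of order 5 has centralizer of order 120. In $U_5(2).2$, $M_{12}.2$ and $(3\times U_4(2)).2$, such centralizers have order at most 30.
* $Y$ has degree 10. Fields and orders force $Y'=U_5(2)$. Then $Y$ has trivial centre and a quaternionic character, and no smaller listed group has both.
* $Y=U_4(2)$ or $L_2(11)$ has degree 5. Then $Y'=U_5(2)$, and the normalizers given above exclude the surviving groups.

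So $P(10)=26$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

**Lemma 5.** Let $S=(s_{ab})$ be a real symmetric $N\times N$ matrix of operator norm at most 1, with $N\ge3$. Suppose $\langle Sr,r\rangle\in\{0,\pm2\}$ for all $r=e_a\pm e_b$ with $a\ne b$. Then all $|s_{aa}|$ have a common value $c\in\{0,\frac12,1\}$. If $c=\frac12$, then $N\le8$, and $s_{aa}=s_{bb}$ implies $s_{ab}=\pm\frac12$. If $N\ge8$, all eigenvalues of $S$ lie in $\{0,\pm1\}$.

*Proof.* We have $s_{aa}+s_{bb}\pm2s_{ab}\in\{0,\pm2\}$. If one of these values is $\pm2$, the corresponding $r$ is an eigenvector, which forces $s_{aa}=s_{bb}$. Otherwise $s_{ab}=0$ and $s_{aa}=-s_{bb}$. So the $|s_{aa}|$ agree. Two diagonal entries are equal, so $2c\in\mathbb Z$.

Rows have length at most 1. If $c=1$, then $S$ is diagonal. If $c=0$, each row has at most one nonzero entry, equal to $\pm1$. If $c=\frac12$, equal diagonal entries force $s_{ab}=\pm\frac12$, so each sign occurs at most four times. For $N=8$, all rows then have length 1, so $S$ is orthogonal. ∎

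### Every maximal group has the stated form

The isotypic components $W^k$ of a symplectic group $G$ are nondegenerate. If $W$ is not symplectic, the invariant alternating forms on $W^k$ are skew-symmetric matrices over the field $\mathrm{End}_G(W)$. Then $k$ is even, and on each $W^2$ the group acts inside the irreducible symplectic group $G|_W\otimes C_4$.

So $G$ lies in a product of irreducible symplectic groups. By induction it lies in a product of wreath products of primitive maximal groups. Merge the factors with conjugate $H_i$, and note that $C_4\wr S_2<G_8$.

### These groups are maximal

Let $\Gamma$ be such a product, and let $G\ge\Gamma$ be symplectic. The irreducible summands of $\Gamma$ are pairwise nonisomorphic, so we may assume that $G$ is irreducible.

Write $V=\bigoplus W_j$, with a primitive group $H_j\le\Gamma$ acting on $W_j$ alone. Let $t_j\in H_j$ act as $-1$ on $W_j$. Choose a $G$-invariant inner product and a $G$-invariant lattice of minimum norm 2, where norm means squared length. The $W_j$ are mutually orthogonal. Let $R$ be the set of minimal vectors.

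**Step 1: minimal vectors.** Suppose $r\in R$ has at least two nonzero components, and let $x\in W_i$ be a shortest one. Then $|x|^2\le1$. If $h\in H_i$ and $hx\ne\pm x$, then $hx-x$ and $-hx-x$ are nonzero lattice vectors. Their norms sum to $4|x|^2\le4$. So $|x|^2=1$ and $hx\perp x$.

Hence $r$ has exactly two nonzero components, in $W_i$ and $W_j$ say. The orbit of each is a *frame*, meaning an orthonormal basis together with its negatives. Call $\{i,j\}$ an *edge*. In the resulting basis of $W_i\oplus W_j$, all vectors $\pm e_a\pm e_b$ with $a\ne b$ lie in $R$.

A signed permutation matrix of odd order has a nonzero fixed vector. But $C_6$ and all the primitive maximal groups in dimensions 4 and 6 contain fixed-point-free elements of odd order. So if $j$ is on an edge, then $H_j=C_4$ or $\dim W_j\ge8$.

Choose $l$ with $\dim W_l$ least among the indices on edges, or among all indices if there are no edges.

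**Step 2: every conjugate $T$ of $t_l$ preserves every $W_j$.** Let $W'$ be the $(-1)$-eigenspace of $T$, and let $H'$ be the corresponding conjugate of $H_l$.

Call the spans of the connected components of the nonorthogonality graph on $R$ *cells*. They form an orthogonal decomposition of $V$, permuted by $G$. If $j$ is on an edge, then $W_j$ lies in one cell; otherwise it is a sum of cells. So $t_l$, and hence $T$, preserves every cell. This deals with the indices on no edge.

By Step 1, each $r\in R$ projects to a vector of norm 0, 1 or 2 in $W'$. Thus $\langle Tr,r\rangle\in\{0,\pm2\}$. For an edge $\{i,j\}$, apply Lemma 5 to the compression of $T$ to $W_i\oplus W_j$. We must show $c=1$.

If $H_j=C_4$, the compression of $T$ to the plane $W_j$ is scalar, since it commutes with a nonzero skew element of $\mathrm{End}(G)$. This rules out $c=\frac12$, which would require $H_i=H_j=C_4$.

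Suppose $c=0$. The projection onto $W'$, compressed to $W_i\oplus W_j$, has trace
$$\tfrac12(\dim W_i+\dim W_j)\ge\dim W'.$$
So $W'\subset W_i\oplus W_j$, and the three spaces $W'$, $W_i$, $W_j$ have the same dimension.

If this dimension is 2, the hypothesis on $\Gamma$ gives a third factor $H_k=C_4$. By symmetry, $\{j,k\}$ is an edge. On it, $T$ has diagonal entries 0 and 1, contrary to Lemma 5.

Otherwise the dimension is at least 8. On $W_i\oplus W_j$, the map $T$ is a signed permutation with zero diagonal. So $W'\otimes\mathbb R$ has an orthonormal basis of vectors $f_u=(e_a\pm e_b)/\sqrt2$ with disjoint supports. Each $(f_u\pm f_v)/\sqrt2$ is the projection of a minimal vector, so its $H'$-orbit is a frame.

Lemma 5 therefore applies to $(h+h^{-1})/2$ for every $h\in H'$, and gives $h^4=1$. A maximal abelian normal subgroup of the 2-group $H'$ is self-centralizing, and is cyclic by Lemma 1. So $|H'|\le8$, which is too small for an irreducible representation of dimension at least 8. This proves Step 2.

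**Step 3: $G=\Gamma$.** By Step 2, the conjugates of $t_l$ commute. Their common eigenspaces are nondegenerate and are permuted transitively by $G$. By primitivity, each $W_j$ lies in one of them, and so $W_l$ is one of them.

If there are no edges, the minimality of $\dim W_l$ shows that each eigenspace is a single $W_j$. Otherwise, by transitivity, each eigenspace receives a projection of norm 1 from a minimal vector. It therefore contains some $W_j$ with $j$ on an edge, and again equals it.

Thus $G$ permutes the $W_j$ transitively. By maximality of $H_j$, the stabilizer of $W_j$ induces $H_j$ on it. Hence $G=\Gamma$.

### Uniqueness

Let $\bigoplus W'_k$ be a second such decomposition for $\Gamma$, and suppose $t_j$ moves $W'_k$. Take $0\ne v\in W'_k$, with component $x\in W_j$. Since $t_jv\perp v$, we have $|v|^2=2|x|^2$. So for $h\in H_j$,
$$\langle hv,v\rangle=\langle hx,x\rangle+|x|^2.$$
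If $hx\ne-x$, this is nonzero. Then $hv\in W'_k$, and $hx-x\in W'_k\cap W_j=0$. Thus $H_jx=\{\pm x\}$, contradicting irreducibility.

So $W_j=\bigoplus_k(W_j\cap W'_k)$, and primitivity puts $W_j$ inside one $W'_k$. By symmetry, the two decompositions coincide. The counting formulas follow. ∎

## References

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[CS] J. H. Conway, N. J. A. Sloane, The Coxeter–Todd lattice, the Mitchell group, and related sphere packings, *Math. Proc. Cambridge Philos. Soc.* 93 (1983).

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[HM] G. Hiss, G. Malle, Low-dimensional representations of quasi-simple groups, *LMS J. Comput. Math.* 4 (2001), 22–63; corrigenda, 5 (2002).

[K1] M. Kirschmer, *Finite symplectic matrix groups*, dissertation, RWTH Aachen, 2009.

[K2] M. Kirschmer, Finite symplectic matrix groups, arXiv:0909.3989.

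[KL] M. Korhonen, C. H. Li, Systems of imprimitivity for wreath products, arXiv:2105.03080.

[LT] G. I. Lehrer, D. E. Taylor, *Unitary Reflection Groups*, Cambridge, 2009.

[N] G. Nebe, Finite quaternionic matrix groups, *Represent. Theory* 2 (1998), 106–223.

[NP] G. Nebe, W. Plesken, Finite rational matrix groups, *Mem. Amer. Math. Soc.* 116 (1995).
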